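\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Detection in Trees of Bounded Height:\\ One Recursion Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tay, Tsitsiklis and Win on Neyman-Pearson detection
in trees of bounded height. The theorem states that the Type II error probability vanishes
exponentially, that the exponent of the parallel configuration is attained when almost all
nodes are leaves, and that this condition is also necessary for relay trees with lossy relays.
We attach one number to each non-leaf node, a weighted sum of its two error probabilities, and
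bound it by a recursion that runs on the tree as given. No rate function is computed, and the
tree is never modified. The proof is self-contained and uses only the original assumptions.
\end{abstract}

\section{Introduction}\label{sect:Introduction}

A tree of 1-bit relays can detect as well, in the sense of error exponents, as a network in
which every sensor reports directly to the fusion center. This fact is easy to state, but its
proof has been fairly long. In this paper we derive it, together with the accompanying results
on exponential decay and necessity, from one elementary recursion and one lower bound.

Decentralized detection goes back to Tenney and Sandell \cite{TenSan}, and Tsitsiklis
\cite{Tsi} found the optimal Neyman-Pearson exponent of the parallel configuration. Tay,
Tsitsiklis and Win \cite{TTW} (see also \cite{Tay}) showed that a tree of bounded height always
has a negative exponent, and that it matches the parallel configuration if the proportion of
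leaves tends to one. They treated the Bayesian criterion in \cite{TTWBayes}. Later work on
regular trees of growing height showed that exponential decay is then lost
\cite{KanMon,ZhaEtAl}. We are not aware of a different proof of the theorem of \cite{TTW}.

The argument in \cite{TTW} begins with trees whose leaves all have the same depth, and computes
two rate functions per level by iterated Fenchel-Legendre transforms. A general tree is then
padded to uniform depth and pruned of its small subtrees, and the effect of these operations on
the distribution of the leaves is estimated. Exponential decay requires a further induction, in
which the bottom level of the tree is deleted.

None of these steps is needed. We follow the single quantity
\[
R_v=(\text{Type I error at }v)+e^{\theta l(v)}\,(\text{Type II error at }v),
\]
where $l(v)$ is the number of leaves that feed $v$ and $\theta$ is the desired rate. It is
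enough to show that $R_v$ is small at the root, so we never have to find the best rate at which
it decays. This freedom lets one induction handle nodes of all depths and degrees, at the cost
of a factor 2 per relay. For $\theta=0$, the Cauchy-Schwarz inequality removes that cost
altogether, which gives exponential decay in every tree of bounded height.

Several ingredients are borrowed. The common-threshold strategy, and the idea of propagating
Chernoff bounds \cite{Che} at a cost of a factor 2 per relay, come from
\cite[Proposition 1]{TTW}. A bound on the moments of a binary likelihood ratio by its weighted
risk, of the same kind as our (\ref{eq:two}), is used by Kazemi, Pensia and Jog
\cite[Section 3]{KPJ} to study sample complexity. Inequality (\ref{eq:lecam}) is Le Cam's
\cite{LeCam}, and (\ref{eq:sub}) is a familiar comparison of redundancy schemes in reliability
theory \cite{BarPro}. Our lower bound is the change of measure behind Stein's Lemma
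\cite{DemZei}, with the second moment estimate of \cite{Tsi}. We apply it with the counting and
grouping of nodes used in \cite{TTW}. All of these facts are proved below. Our contribution is
the way they are combined in Proposition \ref{prop:Risk}.

Section \ref{sect:Formulation} describes the model, and Section \ref{sect:NP} states the
theorem. Section \ref{sect:Bounds} contains the recursion, from which the theorem is deduced in
Section \ref{sect:Optimal}. Section \ref{sect:Conclusion} concludes.

\section{Problem Formulation}\label{sect:Formulation}

We use the model of \cite{TTW}. There are two hypotheses $H_0$ and $H_1$, with probability
measures $\P_j$ and expectations $\E_j$, $j=0,1$. Under either hypothesis, the sensor
observations $X_v$ are independent copies of a random element $X$, whose law under $H_j$ is
$\P_j^X$.

\subsection{Tree Networks}

For each $n\geq2$, let $T_n$ be a tree on $n$ nodes, directed towards its root $f$, the fusion
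center. The \emph{height} of a node $v$ is the largest number of arcs on a directed path ending
at $v$. We assume that there is an $h<\infty$ such that the root of every $T_n$ has height at
most $h$.

Let $C(v)$ be the set of immediate predecessors of $v$. Let $l(v)$ and $m(v)$ be the numbers of
leaves and of non-leaf nodes in the subtree rooted at $v$, with $v$ itself included. For a
non-leaf node,
\begin{equation}\label{eq:add}
l(v)=\sum_{u\in C(v)}l(u),\qquad m(v)-1=\sum_{u\in C(v)}m(u).
\end{equation}
We write $l_n=l(f)$ and $m_n=m(f)$, so that $n=l_n+m_n$, and we set
\[
z=\liminf_{n\to\infty} l_n/n .
\]
Finally, $B_n$ is the set of non-leaf nodes $v$ for which $C(v)$ consists of leaves only.

\subsection{Strategies}

A node $v\neq f$ with $d$ immediate predecessors sends its successor a message $Y_v$. It
computes $Y_v$ from $X_v$ and $(Y_u)_{u\in C(v)}$, using a transmission function from a
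prescribed set $\Gamma(d)$. The set available to the leaves is $\Gamma=\Gamma(0)$. The root
makes no observation, and its decision $Y_f\in\{0,1\}$ may be any function of the messages it
receives. A choice of all these functions is a \emph{strategy}. It is a \emph{relay strategy}
if the non-leaf nodes ignore their own observations.

\section{The Neyman-Pearson Problem}\label{sect:NP}

Fix $\alpha\in(0,1)$, and call a strategy \emph{admissible} if $\P_0(Y_f=1)\leq\alpha$. Let
$\beta^*(T_n)$ and $\beta_R^*(T_n)$ be the infima of $\P_1(Y_f=0)$ over admissible strategies
and admissible relay strategies, respectively.\footnote{As in \cite{TTW}, we work with
deterministic strategies. Randomizing among them does not change the exponents. By Markov's
inequality, an admissible mixture gives probability at least $(1-\alpha)/(1+\alpha)$ to
strategies with Type I error at most $(1+\alpha)/2$, and our lower bounds hold at every level
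below 1.} The error exponents are
\[
g^*=\limsup_{n\to\infty}\frac1n\log\beta^*(T_n),\qquad
g_R^*=\limsup_{n\to\infty}\frac1{l_n}\log\beta_R^*(T_n).
\]

For a function $V$ of the observations, let $\Lambda_V$ be the density of its law under $H_1$
with respect to its law under $H_0$, evaluated at $V$. Let $D(V)=-\E_0[\log\Lambda_V]$ be the
corresponding Kullback-Leibler divergence. We put
\[
D_X=D(X),\qquad D_\gamma=D(\gamma(X)),\qquad D^*=\sup_{\gamma\in\Gamma}D_\gamma,
\qquad g_P^*=-D^*.
\]
The number $g_P^*$ is the optimal exponent of the parallel configuration \cite{Tsi}; this is
also the case $h=1$ of Theorem \ref{thm:Main}.

\subsection{A Motivating Example}

Suppose that the root has $k$ immediate predecessors, each fed by $d$ leaves, and let
$k\to\infty$. If $d\to\infty$, however slowly, then $z=1$. A loss of a factor 2 per relay
amounts to $2^k=e^{o(l_n)}$ and is harmless. If instead $d=2$, then $z=2/3$, and the same loss
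may cancel the entire exponent. We therefore need two estimates: one with the right rate and a
loss per relay, and one with some positive rate and no loss. These are the two parts of
Proposition \ref{prop:Risk}.

\subsection{Assumptions}

The four assumptions below are those of \cite{TTW}, in our notation.

\begin{Assumption}\label{as:1}
The laws $\P_0^X$ and $\P_1^X$ are mutually absolutely continuous, and $D_\gamma>0$ for some
$\gamma\in\Gamma$.
\end{Assumption}

\begin{Assumption}\label{as:2}
$\sigma^2=\E_0[\log^2\Lambda_X]<\infty$.
\end{Assumption}

If $V$ is a function of $U$, then $\Lambda_V=\E_0[\Lambda_U\mid V]$, and Jensen's inequality
gives $D(V)\leq D(U)$. Hence $0<D^*\leq D_X<\infty$.

A non-leaf node $v$ uses the \emph{log-likelihood ratio quantizer} (LLRQ) with threshold $t$ if
it sends 1 when
\[
\frac1{l(v)}\sum_{u\in C(v)}\log\Lambda_{Y_u}>t,
\]
and sends 0 otherwise.

\begin{Assumption}\label{as:3}
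Every non-leaf node is allowed to use an LLRQ, with any real threshold.
\end{Assumption}

The last assumption says that a relay which merges several leaves loses some divergence. It is
used only for the necessary condition.

\begin{Assumption}\label{as:4}
\begin{enumerate}[(a)]
\item For all large $n$, every $v\in B_n$ has $l(v)\geq2$.
\item For each $k\geq2$ there is a $\delta_k>0$ such that
\[
D\big(\gamma_0(\gamma_1(X_1),\ldots,\gamma_k(X_k))\big)\leq kD^*-\delta_k
\]
for all $\gamma_1,\ldots,\gamma_k\in\Gamma$ and all relay functions $\gamma_0\in\Gamma(k)$.
Here $X_1,\ldots,X_k$ are independent copies of $X$.
\end{enumerate}
\end{Assumption}

\subsection{Main Results}

\begin{Theorem}[{Tay, Tsitsiklis and Win \cite[Theorem 1]{TTW}}]\label{thm:Main}
Under Assumptions \ref{as:1}--\ref{as:3}, the following hold for every sequence of trees of
bounded height.
\begin{enumerate}[(i)]
\item $g_P^*\leq g_R^*<0$ and $-D_X\leq g^*\leq zg_R^*<0$.
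\item If $z=1$, then $g^*=g_R^*=g_P^*$.
\item The same equalities hold if $m_n$ is bounded, or if $\min_{v\in B_n}l(v)\to\infty$.
\item If Assumption \ref{as:4} holds as well, then $g_R^*=g_P^*$ if and only if $z=1$.
\end{enumerate}
\end{Theorem}

Parts (i), (ii) and (iii) are Proposition \ref{prop:Decay}, Proposition \ref{prop:Suff} and
Corollary \ref{cor:Suff}. Part (iv) follows from (ii) and Proposition \ref{prop:Nec}.
Assumptions \ref{as:1}--\ref{as:3} are in force from now on.

\section{Error Bounds for Relay Trees}\label{sect:Bounds}

Fix $\gamma\in\Gamma$ and $\theta$ with $0\leq\theta<D_\gamma$. In this section every leaf uses
$\gamma$, and every other node, including the root, uses the LLRQ with threshold $-\theta$. For
each node $v$, let
\[
W_v=e^{\theta l(v)}\Lambda_{Y_v},\qquad \phi_v(s)=\E_0[W_v^s],\quad 0<s<1 .
\]
For a non-leaf node $v$, let $a_v=\P_0(Y_v=1)$ and $b_v=\P_1(Y_v=0)$, and define its \emph{risk}
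\[
R_v=a_v+e^{\theta l(v)}b_v .
\]
The next lemma bounds the risk of a node by the moments of the messages it receives, and the
moments of the message it sends by its risk.

\begin{Lemma}\label{lem:Step}
For every non-leaf node $v$ and every $s\in(0,1)$,
\begin{align}
R_v&\leq\prod_{u\in C(v)}\phi_u(s),\label{eq:rec}\\
\phi_v(s)&\leq R_v^{s}+e^{s\theta l(v)}R_v^{1-s}.\label{eq:two}
\end{align}
If $\theta=0$, then also
\begin{equation}\label{eq:lecam}
\phi_v(1/2)\leq\psi(R_v),\qquad\text{where }\psi(x)=\sqrt{x(2-x)} .
\end{equation}
\end{Lemma}

\begin{IEEEproof}
The messages received by $v$ are independent under both hypotheses. Therefore
$\Pi=\prod_{u\in C(v)}W_u$ is $e^{\theta l(v)}$ times their joint likelihood ratio, and $v$
sends 1 exactly when $\Pi>1$. Hence
\[
R_v=\P_0(\Pi>1)+\E_0[\Pi;\,\Pi\leq1]=\E_0[\min\{1,\Pi\}]\leq\E_0[\Pi^s],
\]
which is (\ref{eq:rec}). Summing over the two values of $Y_v$ gives
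\[
\phi_v(s)=(1-a_v)^{1-s}\big(e^{\theta l(v)}b_v\big)^s+e^{s\theta l(v)}a_v^{1-s}(1-b_v)^s ,
\]
which implies (\ref{eq:two}). For $\theta=0$ and $s=1/2$, this expression equals
$\sqrt{b_v(1-a_v)}+\sqrt{a_v(1-b_v)}$. By the Cauchy-Schwarz inequality, it is at most
$\sqrt{(a_v+b_v)(2-a_v-b_v)}$.
\end{IEEEproof}

All leaves have the same function $\phi_u$, which we denote by $\phi$. For a leaf $u$, the ratio
$(W_u^s-1)/s$ is at most $W_u-1$ and decreases to $\log W_u$ as $s\downarrow0$. By monotone
convergence, $(\phi(s)-1)/s\to\theta-D_\gamma<0$. Thus
\begin{equation}\label{eq:leaf}
\phi(s)<1\quad\text{for all sufficiently small }s>0 .
\end{equation}

\begin{Proposition}\label{prop:Risk}
For each $k\geq0$ there are constants $c_k>0$ and $\rho_k\in(0,1)$, independent of the tree,
such that every non-leaf node $v$ of height at most $k$ satisfies
\begin{enumerate}[(i)]
\item $R_v\leq2^{m(v)-1}e^{-c_kl(v)}$;
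\item $R_v\leq\rho_k^{\,l(v)}$, if $\theta=0$.
\end{enumerate}
\end{Proposition}

\begin{IEEEproof}
Both statements are vacuous for $k=0$. We assume them for $k$, and consider a non-leaf node $v$
of height at most $k+1$.

(i) Start with $c_0=1$. By (\ref{eq:leaf}), we can take $s\in(0,1)$ so small that $\phi(s)<1$
and $(1-s)c_k-s\theta\geq sc_k$. Let $c_{k+1}=\min\{sc_k,-\log\phi(s)\}$. Then every
$u\in C(v)$ satisfies
\[
\phi_u(s)\leq2^{m(u)}e^{-c_{k+1}l(u)} .
\]
For a leaf, this holds by the choice of $c_{k+1}$. For any other $u$, the induction hypothesis
bounds each of the two terms in (\ref{eq:two}) by $2^{m(u)-1}e^{-sc_kl(u)}$. Now multiply over
$u\in C(v)$, and use (\ref{eq:rec}) and (\ref{eq:add}).

(ii) The function $\psi$ is increasing on $[0,1]$, and $x<\psi(x)<1$ for $0<x<1$. Since
$(2-x)(2-y)-(2-xy)=2(1-x)(1-y)$, we also have
\begin{equation}\label{eq:sub}
\psi(xy)\leq\psi(x)\psi(y),\qquad x,y\in[0,1].
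\end{equation}
Let $\rho_0=\phi(1/2)$ and $\rho_{k+1}=\psi(\rho_k)$. We have $\rho_0<1$ by Jensen's inequality,
because $\Lambda_{\gamma(X)}$ has mean 1 under $\P_0$ and is not constant. So
$\rho_0<\rho_1<\cdots<1$. A leaf $u\in C(v)$ has $\phi_u(1/2)=\rho_0\leq\rho_{k+1}$. For any
other $u\in C(v)$, (\ref{eq:lecam}), the induction hypothesis and (\ref{eq:sub}) give
\[
\phi_u(1/2)\leq\psi\big(\rho_k^{\,l(u)}\big)\leq\rho_{k+1}^{\,l(u)} .
\]
Multiply over $u\in C(v)$ as before.
\end{IEEEproof}

\section{Optimal Error Exponent}\label{sect:Optimal}

We now prove Theorem \ref{thm:Main}. Besides Proposition \ref{prop:Risk}, we need one counting
inequality and one lower bound.

\subsection{Properties of Trees}

The subtree of any non-leaf node contains a member of $B_n$, namely its deepest non-leaf node.
The path from a member of $B_n$ to the root has at most $h$ nodes. Since the members of $B_n$
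have disjoint sets of leaves, we obtain
\begin{equation}\label{eq:count}
m_n\leq h|B_n|\leq\frac{h\,l_n}{\min_{v\in B_n}l(v)} .
\end{equation}
In particular, $n\leq(h+1)l_n$, so that $z>0$ and $\sqrt n/l_n\to0$. Note also that $z=1$ if and
only if $m_n/l_n\to0$.

\subsection{A Lower Bound}

The following form of the converse to Stein's Lemma is proved in the Appendix.

\begin{Lemma}\label{lem:Lower}
Suppose that the decision $Y_f$ of an admissible strategy for $T_n$ is a function of
$V_1,\ldots,V_r$, where the $V_i$ are functions of disjoint nonempty groups of at most $N$
observations each. Then
\[
\log\P_1(Y_f=0)\geq-\sum_{i=1}^rD(V_i)-K_N\sqrt n ,
\]
where $K_N$ depends only on $N$, $\alpha$ and $\sigma$.
\end{Lemma}

Under a relay strategy, $Y_f$ is a function of the messages of the leaves. Under any strategy,
it is a function of these messages and of the observations of the other nodes. Lemma
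\ref{lem:Lower} with $N=1$ therefore yields
\begin{align}
\log\beta_R^*(T_n)&\geq-l_nD^*-K_1\sqrt n,\label{eq:lowR}\\
\log\beta^*(T_n)&\geq-l_nD^*-m_nD_X-K_1\sqrt n.\label{eq:low}
\end{align}

\subsection{Exponential Decay of Error Probabilities}

\begin{Proposition}\label{prop:Decay}
We have $g_P^*\leq g_R^*<0$ and $-D_X\leq g^*\leq zg_R^*<0$.
\end{Proposition}

\begin{IEEEproof}
The two lower bounds follow from (\ref{eq:lowR}), (\ref{eq:low}) and $D^*\leq D_X$. Choose
$\gamma$ with $D_\gamma>0$, and take $\theta=0$. Proposition \ref{prop:Risk}(ii) gives
$a_f+b_f\leq\rho_h^{\,l_n}$. So the strategy is admissible for large $n$, and
$g_R^*\leq\log\rho_h<0$.

Finally, if $g_R^*<g<0$, then $\log\beta^*(T_n)\leq\log\beta_R^*(T_n)\leq g\,l_n$ for large $n$,
and so $g^*\leq zg$. Let $g\downarrow g_R^*$, and recall that $z>0$.
\end{IEEEproof}

\subsection{Sufficient Conditions for Attaining the Parallel Exponent}

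\begin{Proposition}\label{prop:Suff}
If $z=1$, then $g^*=g_R^*=g_P^*$.
\end{Proposition}

\begin{IEEEproof}
Let $0\leq\theta<D^*$, and choose $\gamma$ with $D_\gamma>\theta$. Since $m_n/l_n\to0$,
Proposition \ref{prop:Risk}(i) gives
\[
a_f+e^{\theta l_n}b_f\leq2^{m_n}e^{-c_hl_n}\to0 .
\]
For large $n$, we thus have $a_f\leq\alpha$ and $b_f\leq e^{-\theta l_n}$. Hence
$g_R^*\leq-\theta$, and letting $\theta\uparrow D^*$ gives $g_R^*\leq g_P^*$. Proposition
\ref{prop:Decay} shows that $g^*\leq g_R^*$, and (\ref{eq:low}) shows that $g^*\geq g_P^*$.
\end{IEEEproof}

The proof shows that the optimal exponent is approached with identical leaves and 1-bit LLRQs
that share one threshold, whether or not the leaves lie at the same depth.

\begin{Corollary}\label{cor:Suff}
If $m_n$ is bounded, or if $\min_{v\in B_n}l(v)\to\infty$, then $g^*=g_R^*=g_P^*$.
\end{Corollary}

\begin{IEEEproof}
We have $m_n/l_n\to0$, trivially in the first case and by (\ref{eq:count}) in the second.
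\end{IEEEproof}

\subsection{A Necessary Condition for Attaining the Parallel Exponent}

\begin{Proposition}\label{prop:Nec}
If Assumption \ref{as:4} holds and $z<1$, then $g_R^*>g_P^*$.
\end{Proposition}

\begin{IEEEproof}
Since $z<1$, there is an integer $N\geq2$ such that $m_n\geq2hl_n/N$ for infinitely many $n$.
Consider such an $n$, large enough that $l_n>N$ and Assumption \ref{as:4}(a) applies. By
(\ref{eq:count}), $|B_n|\geq2l_n/N$. At most $l_n/N$ members of $B_n$ have more than $N$ leaves.
So the set $F=\{v\in B_n:2\leq l(v)\leq N\}$ has at least $l_n/N$ members, none of which is the
root.

Under a relay strategy, $Y_f$ is a function of the messages sent by the nodes of $F$ and by the
leaves not attached to $F$. Let $\delta=\min\{\delta_2,\ldots,\delta_N\}$. By Assumption
\ref{as:4}(b), the divergences of these messages add up to at most $l_nD^*-\delta|F|$. Lemma
\ref{lem:Lower} now gives
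\[
\log\beta_R^*(T_n)\geq-l_nD^*+\delta l_n/N-K_N\sqrt n
\]
for infinitely many $n$. Hence $g_R^*\geq g_P^*+\delta/N$.
\end{IEEEproof}

\section{Conclusion}\label{sect:Conclusion}

The upper bounds in the theorem of \cite{TTW} both follow from the recursion (\ref{eq:rec}).
Combined with (\ref{eq:two}), it gives the parallel exponent when leaves dominate. Combined with
(\ref{eq:lecam}), it gives exponential decay in every tree of bounded height. The shape of the
tree enters these bounds only through its height and its numbers of leaves and non-leaf nodes.
Since Proposition \ref{prop:Risk}(ii) bounds the sum of the two errors, it also recovers the
exponential decay of the Bayesian error probability established in \cite{TTWBayes}.

We have made no attempt to optimize $c_k$ and $\rho_k$, as the theorem does not depend on their
values. For explicit error rates with given thresholds, the finer calculation in
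\cite[Proposition 1]{TTW} remains the appropriate tool.

\appendix[Proof of Lemma \ref{lem:Lower}]

We first bound a second moment. Let $L_i$ be the likelihood ratio of the $i$th group of
observations. Then $\Lambda_{V_i}=\E_0[L_i\mid V_i]$, and $\E_0[\log^2L_i]\leq N^2\sigma^2$ by
Minkowski's inequality. The function $\chi(x)=\log^2(\min\{x,1\})$ is convex on $(0,\infty)$,
and $\chi(x)\leq\log^2x\leq\chi(x)+x$. By Jensen's inequality,
\[
\E_0[\log^2\Lambda_{V_i}]\leq\E_0[\chi(L_i)]+1\leq N^2\sigma^2+1 .
\]
The $V_i$ are independent and $r\leq n$. So, under $\P_0$, the sum $S=-\sum_i\log\Lambda_{V_i}$
has mean $\mu=\sum_iD(V_i)$ and variance at most $n(N^2\sigma^2+1)$.

Let $A=\{Y_f=0\}$ and $p=\P_0(A)\geq1-\alpha$. Since $A$ is determined by the $V_i$, we have
$\P_1(A)=p\,\E_0[e^{-S}\mid A]$. The inequalities of Jensen and Cauchy-Schwarz give
\[
\log\P_1(A)\geq\log p-\E_0[S\mid A]\geq\log p-\mu-\sqrt{\mathrm{Var}_0(S)/p}\,.
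\]
The lemma follows with $K_N=-\log(1-\alpha)+\sqrt{(N^2\sigma^2+1)/(1-\alpha)}$.
\hfill$\blacksquare$

\end{document}
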